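\documentclass[prd,nofootinbib,english]{revtex4}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\M}{M_{\rm PV}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\TT}{\mathcal{T}\widetilde{\mathcal{T}}}
\newcommand{\lap}{\mathcal{N}}

\begin{document}

\title{Parametrized post-Newtonian limit of the Nieh-Yan modified teleparallel gravity\\ with a rolling scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nieh-Yan modified teleparallel gravity violates parity only when its scalar field varies, but its agreement with the Solar System experiments has been shown only for a constant background field. We derive the parametrized post-Newtonian (PPN) limit for a field that rolls on a cosmological time scale. The usual expansion then has no solution, because nonlinear Hessian equations force a tetrad perturbation at the first velocity order. When it is included, all ten PPN parameters take their values in general relativity, and $g_{00}$ acquires one new potential. For tetrads aligned with the scalar gradient there are four branches. The new potential vanishes on two of them and produces a universal perihelion precession on the other two. We also obtain an exact black hole solution with a rolling scalar, and show that the extra acceleration around a spherical overdensity in an expanding universe is below $\dot\theta^{2}r/2$ for every coupling. The value $\gamma=0$ previously found for the nondynamical model is an artifact of the usual expansion.
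\end{abstract}

\maketitle

\section{introduction}

Gravitational wave (GW) observations have made parity violation in gravity a testable possibility. The best known parity-violating (PV) extension of general relativity (GR) is the Chern-Simons (CS) gravity \cite{JackiwPi}, in which one circular polarization becomes a ghost at high frequencies \cite{Dyda}. The Nieh-Yan modified teleparallel gravity (NYTG) \cite{LRZ,LRT} avoids the higher derivatives responsible for this ghost by coupling a scalar field $\theta$ to the Nieh-Yan density \cite{NiehYan}. Its GWs obey $\omega^{2}=k^{2}\pm\M k$, where $\M=c\dot\theta$ and $c$ is the coupling constant. An analysis of LIGO-Virgo data gave $|\M|<6.5\times10^{-42}$~GeV \cite{Wu}. The model has also been applied to inflation \cite{LiRao,KangLi} and to dark energy \cite{KangLiYi}.

The slow-motion and weak-field limit of the model was studied by Rao \cite{Rao} with the parametrized post-Newtonian (PPN) formalism \cite{Will1993,Will2014}. He expanded the dynamical scalar field around a constant and found the PPN parameters of GR. Recent work still relies on this result for the viability of the model in the Solar System \cite{KangLi}. However, a constant background gives $\M=0$, so that it describes the one situation in which GWs show no parity violation. A background $\theta(t)$ was tried in Ref.~\cite{Rao} only for the nondynamical model, where it led to $\gamma=0$ and was rejected. The contrast with the CS gravity and its extensions is sharp, since there $\theta(t)$ merely adds a curl term to $g_{0i}$ \cite{AlexanderYunes,Qiao}. Whether the NYTG model can have $\M\neq0$ and pass the local tests has thus remained open.

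In this paper, we derive the PPN limit for $\dot\theta\neq0$. We show that the obstruction met in Ref.~\cite{Rao} is present in the dynamical model as well, however small $\dot\theta$ is, and that it is removed by a local Lorentz transformation of the first velocity order. The resulting metric is
\begin{equation}\label{main}
g_{00}=g_{00}^{\rm GR}+2\M\phi~,\qquad g_{0i}=g_{0i}^{\rm GR}~,\qquad g_{ij}=g_{ij}^{\rm GR}
\end{equation}
to post-Newtonian order, where $\phi$ is a new potential that scales as the square root of the density. This holds without any symmetry of the source, and the metric of Ref.~\cite{Rao} is its limit $\M\to0$. We classify the branches of $\phi$, prove that the tetrad constraints and the scalar equation can be solved to every order on each of them, and confirm the expansion with exact solutions.

The mechanism is of the Vainshtein type \cite{Vainshtein}. The equation for $\phi$, its square-root solution and the associated precession are known from the Dvali-Gabadadze-Porrati (DGP) model \cite{Gruzinov,LueStarkman,NicolisRattazzi}, and a PPN scheme for Vainshtein screening was developed in Ref.~\cite{PPNV}. In the NYTG model this structure comes from the flatness of the teleparallel connection, although the scalar field has a canonical kinetic term.

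Section~\ref{sec:model} reduces the field equations to an exact $3+1$ form, and Sec.~\ref{sec:ppn} sets up the order counting. The PPN metric of the dynamical model is derived in Sec.~\ref{sec:metric} and its branches in Sec.~\ref{sec:branches}. Section~\ref{sec:exact} contains exact solutions, and Sec.~\ref{sec:nd} treats the nondynamical model. We turn to the observations in Sec.~\ref{sec:obs} and conclude in Sec.~\ref{sec:concl}.

\section{NYTG model with a rolling scalar field}\label{sec:model}

Our conventions follow Ref.~\cite{Rao}: $8\pi G=1$, the speed of light is unity, the signature is $(+,-,-,-)$, and $\varepsilon^{0123}=1/\sqrt{-g}$. Capital latin letters are Lorentz indices, and their spatial values $a,b,\dots$ are summed with $\delta_{ab}$. The variables are the tetrad $e^{A}$ and the flat spin connection $\omega=\Lambda^{-1}d\Lambda$, with torsion $\mathcal{T}^{A}=de^{A}+\omega^{A}{}_{B}\wedge e^{B}$. The tetrad in the Weitzenb\"ock gauge is $E^{A}=\Lambda^{A}{}_{B}e^{B}$. Up to a surface term, the action of the dynamical model is \cite{LRZ,LRT}
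\begin{equation}
S=\int d^{4}x\sqrt{-g}\left[-\frac{R}{2}+\frac{c}{4}\,\theta\,\TT+\frac12\nabla_{\mu}\theta\nabla^{\mu}\theta-V(\theta)\right]+S_{m}~,
\end{equation}
where $\TT=\frac12\varepsilon^{\mu\nu\rho\sigma}\mathcal{T}_{A\mu\nu}\mathcal{T}^{A}{}_{\rho\sigma}$, $c\neq0$, and matter couples only to the metric. The field equations are
\begin{eqnarray}
G^{\mu\nu}+N^{\mu\nu}&=&T^{\mu\nu}+T_{\theta}^{\mu\nu}~,\qquad
N^{\mu\nu}=\frac{c}{2}\,\varepsilon^{\mu\lambda\rho\sigma}\partial_{\lambda}\theta\,\mathcal{T}^{\nu}{}_{\rho\sigma}~,\label{eom1}\\
\square\theta+V'&=&\frac{c}{4}\,\TT~,\label{eom2}
\end{eqnarray}
where $T_{\theta}^{\mu\nu}$ is the canonical energy-momentum tensor of $\theta$. The antisymmetric part of Eq.~(\ref{eom1}) is $N^{[\mu\nu]}=0$.

We call the field rolling when $\nabla_{\mu}\theta$ is timelike. Its level sets, which we call leaves, are then spacelike. Let $n^{\mu}$ be their future unit normal, and define $\dot\theta=n^{\mu}\partial_{\mu}\theta$ and $\M=c\dot\theta$. By local Lorentz invariance we may take $e^{0}=n_{\mu}dx^{\mu}$. On a leaf, the Levi-Civita spin connection is $\mathring\omega^{a}{}_{0}=K_{ab}e^{b}$, $\mathring\omega^{a}{}_{b}=\Gamma^{a}{}_{b}$. Here $K_{ab}$ is the extrinsic curvature, equal to $H\delta_{ab}$ in a Friedmann-Robertson-Walker (FRW) universe, and $\Gamma$ is the intrinsic connection, with covariant derivative $D$. We write the teleparallel connection on the leaf as
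\begin{equation}\label{conn}
\omega^{a}{}_{0}=k_{ab}\,e^{b}~,\qquad \omega^{a}{}_{b}=\Gamma^{a}{}_{b}-\epsilon_{abc}C_{cd}\,e^{d}~.
\end{equation}
For $3\times3$ matrices we use the notation
\begin{equation}
P(X)=(\tr X)\mathbf{1}-X~,\qquad \sigma(X,Y)=\frac12\,\tr[P(X)Y]=\frac12(\tr X\,\tr Y-\tr XY)~,\qquad \sigma(X)=\sigma(X,X)~.
\end{equation}

From $\mathcal{T}^{A}=(\omega-\mathring\omega)^{A}{}_{B}\wedge e^{B}$ we find $\frac12\epsilon_{abc}\mathcal{T}^{0}{}_{bc}=\epsilon_{abc}k_{cb}$ and $\frac12\epsilon_{abc}\mathcal{T}^{d}{}_{bc}=P(C)_{ad}$. The frame components of $N^{\mu\nu}$ are therefore
\begin{equation}
N^{00}=N^{0a}=0~,\qquad N^{a0}=-\M\,\epsilon_{abc}k_{cb}~,\qquad N^{ab}=-\M P(C)_{ab}~.
\end{equation}
Thus $N^{[\mu\nu]}=0$ says that $k$ and $C$ are symmetric. The rest of Eq.~(\ref{eom1}) is the Einstein equation with an additional, purely spatial stress:
\begin{equation}\label{einstein}
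G^{\mu\nu}=T^{\mu\nu}+T_{\theta}^{\mu\nu}+S^{\mu\nu}~,\qquad S^{\mu\nu}n_{\nu}=0~,\qquad S^{ab}=\M P(C)_{ab}~.
\end{equation}
Moreover, $\mathcal{T}^{d}{}_{0a}$ equals $(K-k)_{da}$ plus a term antisymmetric in $d$ and $a$. Hence
\begin{equation}\label{NY}
\TT=-2\epsilon_{abc}\mathcal{T}^{d}{}_{0a}\mathcal{T}^{d}{}_{bc}=-8\,\sigma(K-k,C)~.
\end{equation}

It remains to impose flatness. Let $C^{a}=C_{ab}e^{b}$ and $k^{a}=k_{ab}e^{b}$, and let $-\epsilon_{abc}\Omega^{c}$ be the curvature two-form of $\Gamma^{a}{}_{b}$. The boost and rotation parts of the curvature of the connection (\ref{conn}) vanish when
\begin{equation}
Dk^{a}+\epsilon_{abc}C^{b}\wedge k^{c}=0~,\qquad
\Omega^{a}+DC^{a}+\frac12\epsilon_{abc}\left(C^{b}\wedge C^{c}-k^{b}\wedge k^{c}\right)=0~.
\end{equation}
As with the Ashtekar variables \cite{Ashtekar}, the two equations combine into one for the complex tensor $Z=C+ik$. Its Hodge dual is
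\begin{equation}\label{flat}
\mathcal{G}_{ab}+\epsilon_{bcd}D_{c}Z_{ad}+\frac12\epsilon_{acd}\epsilon_{bef}Z_{ce}Z_{df}=0~,
\end{equation}
where $\mathcal{G}_{ab}$ is the Einstein tensor of the leaf, with trace $-\mathcal{R}/2$, and $\mathcal{R}$ is positive for a sphere. Conversely, a smooth family of solutions of Eq.~(\ref{flat}) on simply connected leaves gives a flat spacetime connection. One integrates $d\Lambda=\Lambda\omega$ on each leaf, starting from a transversal curve. The normal component of the resulting $\omega$ appears in neither Eq.~(\ref{einstein}) nor Eq.~(\ref{NY}), so it is subject to no condition.

For symmetric $Z$, the trace of Eq.~(\ref{flat}) is $\sigma(Z)=\mathcal{R}/2$. The Hamiltonian constraint is $\mathcal{R}/2+\sigma(K)=\mathcal{E}$, with $\mathcal{E}=(T^{\mu\nu}+T_{\theta}^{\mu\nu})n_{\mu}n_{\nu}$. Together with Eqs.~(\ref{eom2}) and (\ref{NY}), these give three exact relations,
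\begin{equation}\label{three}
\sigma(K)+\sigma(C)-\sigma(k)=\mathcal{E}~,\qquad \sigma(C,k)=0~,\qquad \square\theta+V'=-2c\,\sigma(K,C)~.
\end{equation}
The last one also follows from the divergence of Eq.~(\ref{einstein}) when matter is conserved, because $n_{\nu}\nabla_{\mu}S^{\mu\nu}=K_{ab}S^{ab}=2\M\sigma(K,C)$. The first two do not contain $c$, and so they do not become trivial when the parity violation is weak.

Special cases of this reduction are known. For $K,C\propto\mathbf{1}$ and $k=0$ it reproduces the closed FRW equations of Ref.~\cite{LRT}. On flat FRW leaves, Eq.~(\ref{flat}) is the system studied in Refs.~\cite{LiRao,KangLi}, and its linearized trace is the constraint on the curvature perturbation found in Ref.~\cite{LRZ}. The antisymmetric equation has the same form as that of $f(\mathbb{T})$ gravity \cite{Chen}.

\section{Parametrized post-Newtonian formalism with a rolling background}\label{sec:ppn}

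We measure lengths in units of the size $L$ of the system and write $\Ord(n)$ for a quantity of order $v^{n}$, where $v$ is a typical velocity. The source is a perfect fluid with rest density $\rho=\Ord(2)$, specific internal energy $\Pi=\Ord(2)$ and pressure $p=\Ord(4)$. Each time derivative raises the order by one, and $g_{\mu\nu}=\eta_{\mu\nu}+\Ord(2)$. In the standard PPN gauge, GR gives \cite{Will1993}
\begin{equation}\label{GR}
g_{00}^{\rm GR}=1-2U+2U^{2}-4\Phi_{1}-4\Phi_{2}-2\Phi_{3}-6\Phi_{4}~,\qquad
g_{0i}^{\rm GR}=\frac72V_{i}+\frac12W_{i}~,\qquad g_{ij}^{\rm GR}=-(1+2U)\delta_{ij}~.
\end{equation}
With $I[f]=(8\pi)^{-1}\int d^{3}x'f(t,\vec x')/|\vec x-\vec x'|$, the potentials are $U=I[\rho]$, $\Phi_{1}=I[\rho v^{2}]$, $\Phi_{2}=I[\rho U]$, $\Phi_{3}=I[\rho\Pi]$, $\Phi_{4}=I[p]$, $V_{i}=I[\rho v_{i}]$, and
\begin{equation}
W_{i}=\frac{1}{8\pi}\int d^{3}x'\,\frac{\rho'\,[\vec v\,'\cdot(\vec x-\vec x')](\vec x-\vec x')_{i}}{|\vec x-\vec x'|^{3}}~.
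\end{equation}
In the general PPN metric, the coefficients in Eq.~(\ref{GR}) correspond to $\gamma=\beta=1$, with the other eight parameters equal to zero.

We change two assumptions of Ref.~\cite{Rao}. The first concerns the scalar field. We label the leaves by a time $\bar t$ and write
\begin{equation}\label{ansatz}
\theta=\Theta(\bar t\,)~,\qquad t=\bar t+\tau(\bar t,\vec x)~,\qquad \tau=\Ord(1)~.
\end{equation}
The normal observers move with velocity $\tau_{,i}$, and $K_{ij}=\tau_{,ij}+\Ord(3)$. For a field rolling on the Hubble time, $\Theta'$ is at most of order $H_{0}$, while $\Theta''$, $V$ and $V'$ are at most of order $H_{0}^{2}$. We accordingly take
\begin{equation}\label{count}
0\neq\Theta'=\Ord(3)~,\qquad \Theta'',\,V,\,V'=\Ord(6)~,\qquad c=\Ord(0)~.
\end{equation}
This counting suits the Solar System. At the orbit of Saturn $v^{3}\simeq3\times10^{-14}$, whereas $H_{0}L\simeq10^{-14}$ and the GW bound gives $|\M|L\lesssim5\times10^{-14}$. It is conservative for the inner planets. It implies $\M=c\Theta'+\Ord(5)$ and $T_{\theta}^{\mu\nu}=\Ord(6)$, as well as
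\begin{equation}\label{box}
\square\theta+V'=n^{\mu}\partial_{\mu}\dot\theta+\dot\theta\,\tr K+V'=\Ord(4)~.
\end{equation}

The second change concerns the tetrad. We take $E^{A}{}_{\mu}=\delta^{A}{}_{\mu}+\Ord(1)$ and do not set the first-order term to zero. This term is an infinitesimal Lorentz transformation, so it is compatible with the usual expansion of the metric. It follows that $Z=\Ord(1)$. All expansions below are formal series in $v$, as is customary in the PPN formalism.

\section{PPN metric of the dynamical NYTG model}\label{sec:metric}

We begin with the flatness condition. The induced metric of a leaf is $\delta_{ij}+\Ord(2)$, so Eq.~(\ref{flat}) at the first velocity order is $\epsilon_{jkl}\partial_{k}Z_{il}=0$. On a simply connected region, a symmetric tensor with vanishing curl is a Hessian. Hence there are real functions $\phi,\chi=\Ord(1)$ such that
\begin{equation}
C_{ij}=\phi_{,ij}+\Ord(2)~,\qquad k_{ij}=\chi_{,ij}+\Ord(2)~.
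\end{equation}
To this order, the Weitzenb\"ock tetrad is
\begin{equation}\label{tetrad}
E^{0}=dt+(\chi-\tau)_{,i}\,dx^{i}~,\qquad E^{i}=dx^{i}+(\chi-\tau)_{,i}\,dt-\epsilon_{ijk}\,\phi_{,k}\,dx^{j}~,
\end{equation}
so $\nabla\phi$ is the vector by which the triad is rotated. Let us abbreviate $\sigma[f,g]=\frac12(\nabla^{2}f\,\nabla^{2}g-f_{,ij}g_{,ij})$ and $\sigma[f]=\sigma[f,f]$. Using $\mathcal{E}=\rho+\Ord(4)$ and Eq.~(\ref{box}), the relations (\ref{three}) at the second velocity order become
\begin{equation}\label{hess}
\sigma[\tau]+\sigma[\phi]-\sigma[\chi]=\rho~,\qquad \sigma[\phi,\chi]=0~,\qquad \sigma[\phi,\tau]=0~.
\end{equation}

If the first-order part of the tetrad (\ref{tetrad}) is omitted, then $\phi_{,ij}=0$ and $\chi_{,ij}=\tau_{,ij}$, and the first equation gives $\rho=0$. The usual expansion therefore has no solution in the presence of matter, for any nonzero $\Theta'$.

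Next we solve Eq.~(\ref{einstein}). In the PPN coordinates the extra stress is
\begin{equation}\label{stress}
S^{ij}=\M\left(\nabla^{2}\phi\,\delta_{ij}-\phi_{,ij}\right)+\Ord(5)~,\qquad S^{0i}=\Ord(5)~,\qquad S^{00}=\Ord(6)~.
\end{equation}
It starts at $\Ord(4)$. The equations at the second and third velocity orders are thus those of GR, and they give $g_{00}$ and $g_{ij}$ to $\Ord(2)$ and $g_{0i}$ to $\Ord(3)$ as in Eq.~(\ref{GR}). At the fourth order, the difference from the GR metric obeys the static linearized Einstein equations with the source (\ref{stress}). A perturbation $\delta g_{00}=2\Phi$, $\delta g_{ij}=0$ has
\begin{equation}\label{lin}
\delta G^{00}=0~,\qquad \delta G^{ij}=\nabla^{2}\Phi\,\delta_{ij}-\Phi_{,ij}~,
\end{equation}
so these equations are solved by $\Phi=\M\phi$. Any other solution differs from this one by a vacuum perturbation of GR, that is, by a gauge transformation or an external field, which we omit as usual. The same applies to the affine function of $\vec x$ that can be added to $\phi$. We arrive at
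\begin{eqnarray}
g_{00}&=&1-2U+2U^{2}-4\Phi_{1}-4\Phi_{2}-2\Phi_{3}-6\Phi_{4}+2\M\phi~,\nonumber\\
g_{0i}&=&\frac72V_{i}+\frac12W_{i}~,\qquad g_{ij}=-(1+2U)\delta_{ij}~,\label{final}
\end{eqnarray}
which is Eq.~(\ref{main}).

Equations (\ref{hess}) are invariant when $\rho$ is multiplied by a positive constant and $\tau,\phi,\chi$ by its square root. The standard potentials are linear or quadratic in the matter variables, so $\phi$ is independent of them. Comparing Eq.~(\ref{final}) with the general PPN metric, we obtain
\begin{equation}\label{params}
\gamma=\beta=1~,\qquad \xi=\alpha_{1}=\alpha_{2}=\alpha_{3}=\zeta_{1}=\zeta_{2}=\zeta_{3}=\zeta_{4}=0~,
\end{equation}
together with one new parameter, $\M$. These values hold on every solution of Eqs.~(\ref{hess}). Although the leaves define a preferred frame, a uniform velocity $\vec v_{0}$ of this frame only adds $\vec v_{0}\cdot\vec x$ to $\tau$ and drops out of Eqs.~(\ref{hess}). This explains the absence of preferred-frame terms.

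\section{Branches of the PPN solution}\label{sec:branches}

We now show that the solutions described above exist. We first consider aligned tetrads, defined by $k=0$. For them one can choose $E^{0}\propto d\theta$, as in the regular flat universe \cite{LRZ}, and the imaginary part of Eq.~(\ref{flat}) holds identically. With $\chi=0$, Eqs.~(\ref{hess}) decouple into
\begin{equation}\label{decouple}
\sigma[\tau+\phi]=\rho~,\qquad \sigma[\tau-\phi]=\rho~.
\end{equation}

We take the near zone to be a ball $B$ of radius $R_{B}$, and let $\rho$ be smooth and positive on its closure. No symmetry is assumed, and the ambient density may be arbitrarily small. As boundary conditions we impose $\phi=0$ and $\tau=\vec v_{0}\cdot\vec x$ on $\partial B$. A theorem of Caffarelli, Nirenberg and Spruck \cite{CNS} states that, for such $\rho$, the problem
\begin{equation}\label{u}
\sigma[u]=\rho~,\quad \nabla^{2}u>0\quad\text{in }B~,\qquad u=0\quad\text{on }\partial B
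\end{equation}
has a solution which is smooth up to the boundary.

Any $C^{2}$ solution of $\sigma[f]=\rho$ satisfies
\begin{equation}\label{cone}
(\nabla^{2}f)^{2}=2\rho+f_{,ij}f_{,ij}~.
\end{equation}
Thus $\nabla^{2}f$ has a fixed sign and exceeds every eigenvalue of $f_{,ij}$ in modulus. This makes $P(\partial\partial f)$ definite, with the sign of $\nabla^{2}f$. For two solutions with positive Laplacian and sources $\rho_{1},\rho_{2}$, we have
\begin{equation}\label{compare}
\rho_{2}-\rho_{1}=\frac12P\big(\partial\partial(f_{1}+f_{2})\big)_{ij}\,(f_{2}-f_{1})_{,ij}~.
\end{equation}
By the maximum principle, $\rho_{1}\leq\rho_{2}$ and equal boundary values imply $f_{2}\leq f_{1}$. In particular $u$ is unique, and each of $\tau-\vec v_{0}\cdot\vec x\pm\phi$ equals $u$ or $-u$. There are therefore exactly four aligned solutions:
\begin{eqnarray}
\text{flow branches:}&\quad&\tau=\vec v_{0}\cdot\vec x\pm u~,\qquad \phi=0~;\label{flow}\\
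\text{twist branches:}&\quad&\tau=\vec v_{0}\cdot\vec x~,\qquad \phi=\pm u~.\label{twist}
\end{eqnarray}
On the flow branches the leaves bend, and the post-Newtonian metric is exactly that of GR. We call the upper sign the outflow branch. On the twist branches the triad rotates, and $g_{00}$ contains $\pm2\M u$.

The ambient density has little effect on $u$. If $\rho_{1}\leq\rho_{2}\leq\rho_{1}+\delta$, the function $u_{1}+\sqrt{\delta/3}\,(r^{2}-R_{B}^{2})/2$ has a source larger than $\rho_{2}$. The comparison above gives $0\leq u_{1}-u_{2}\leq\sqrt{\delta/12}\,R_{B}^{2}$. Hence $u$ converges uniformly when a constant ambient density is sent to zero.

In spherical symmetry we can drop the alignment condition and allow a vacuum exterior. Let $\rho\geq0$ be smooth with $\rho(0)>0$. For radial functions, $\sigma[f,g]=(r^{3}x_{f}x_{g})'/r^{2}$, where $x_{f}=f'/r$. Integrating Eqs.~(\ref{hess}) from a regular center gives
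\begin{equation}\label{radial}
x_{\tau}^{2}+x_{\phi}^{2}-x_{\chi}^{2}=\frac{r_{s}(r)}{r^{3}}~,\qquad x_{\phi}x_{\chi}=x_{\phi}x_{\tau}=0~,\qquad
r_{s}(r)\equiv\int_{0}^{r}\rho\,r'^{2}dr'=2Gm(r)~.
\end{equation}
At each radius, $x_{\phi}^{2}$ is either zero or $r_{s}/r^{3}>0$. By continuity the same alternative holds at all radii. Outside the source, up to a constant,
\begin{equation}\label{sqrt}
\phi=0\qquad\text{or}\qquad \phi=\pm2\sqrt{r_{s}r}~.
\end{equation}
For the radial solution $x_{u}=\sqrt{r_{s}/r^{3}}$, the eigenvalues of $P(\partial\partial u)$ are $2x_{u}$ and, twice, $(x_{u}^{2}+\rho)/(2x_{u})$. This matrix thus stays positive definite in the vacuum region.

The failure of the usual expansion shows that constraints of higher order can destroy a solution of lower order. We now prove that this does not happen on the branches (\ref{flow}) and (\ref{twist}). The only property needed is that $P(\partial\partial u)$ is positive definite on the closed ball, which holds in both cases above. Let the metric be any formal series whose coefficients are smooth in $\vec x$ and in the slow time $vt$, and which agrees with Eq.~(\ref{GR}) through $\Ord(2)$.

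On each leaf, we choose the triad $e^{a}$ to be the symmetric square root of the induced metric, and we set $\Lambda^{a}{}_{b}=[\exp(-\epsilon\cdot\lambda)]_{ab}$, where $(\epsilon\cdot\lambda)_{ab}=\epsilon_{abc}\lambda_{c}$. Then $k=0$, Eq.~(\ref{flat}) holds identically, and $C_{ab}=\lambda_{a,b}+\Ord(2)$. However, $C$ need not be symmetric. Define
\begin{equation}
\mathcal{A}_{a}=\epsilon_{abc}C_{cb}~,\qquad
\mathcal{S}=2\sigma(K,C)+\frac{\square\theta+V'}{c}~,\qquad
\mathcal{H}=\sigma(K)+\sigma(C)-G^{\mu\nu}n_{\mu}n_{\nu}~.
\end{equation}
We have to solve $\mathcal{A}_{a}=0$ and $\mathcal{S}=0$ for $\lambda_{a}$ and $\tau$. The trace of Eq.~(\ref{flat}), combined with the Gauss equation, gives the identity
\begin{equation}\label{identity}
D_{a}\mathcal{A}_{a}=-\mathcal{H}~.
\end{equation}

Suppose that, for some $n\geq1$, we have achieved
\begin{equation}\label{stage}
\mathcal{A}_{a}=\Ord(n+1)~,\qquad \mathcal{H}=\Ord(n+2)~,\qquad \mathcal{S}=\Ord(n+2)~.
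\end{equation}
For $n=1$ this is accomplished by $\lambda_{a}=\phi_{,a}$ and Eqs.~(\ref{decouple}). By Eq.~(\ref{identity}), the $\Ord(n+1)$ part of $\mathcal{A}_{a}$ is divergence free. On the ball it can therefore be written as $-\epsilon_{abc}\psi_{c,b}$. We add $\psi_{a}+f_{,a}$ to $\lambda_{a}$ and $g$ to $\tau$, where $f$ and $g$ are functions of order $n+1$. This makes $\mathcal{A}_{a}=\Ord(n+2)$ for any $f$ and $g$.

The accompanying changes are $\delta C_{ab}=\psi_{a,b}+f_{,ab}$ and $\delta K_{ab}=g_{,ab}$, up to $\Ord(n+2)$. The changes of $G^{\mu\nu}n_{\mu}n_{\nu}$ and $\square\theta+V'$ are $\Ord(n+3)$ or smaller. Consequently,
\begin{equation}
\delta(\mathcal{H}\pm\mathcal{S})=P\big(\partial\partial(\tau\pm\phi)\big)_{ab}\left[(g\pm f)_{,ab}\pm\psi_{a,b}\right]+\Ord(n+3)~,
\end{equation}
where $\tau$ and $\phi$ denote the leading-order solutions. On each branch the coefficient matrix is $P(\partial\partial u)$ or its negative. Canceling the $\Ord(n+2)$ parts of $\mathcal{H}\pm\mathcal{S}$ thus requires solving two linear, uniformly elliptic equations for $g\pm f$, with no lower-order terms. Each has a unique smooth solution vanishing on $\partial B$ \cite{GT}. These solutions depend smoothly on the slow time, and so does $u$, by the implicit function theorem. This establishes Eq.~(\ref{stage}) with $n$ replaced by $n+1$.

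By induction, the antisymmetric field equations and the scalar equation can be solved to all orders on each of the four branches. The corrections change $S^{\mu\nu}$ only at $\Ord(5)$ and beyond, so they leave the metric (\ref{final}) unchanged.

\section{Exact solutions of the dynamical NYTG model}\label{sec:exact}

Both types of branches can be realized without any expansion. We take a constant potential $V=V_{0}$, no matter, a spherically symmetric connection, and
\begin{equation}
ds^{2}=\Xi(r)\,dt^{2}-\frac{dr^{2}}{F(r)}-r^{2}d\Omega^{2}~,\qquad \theta=q\,\bar t~,\qquad \bar t=t-\tau(r)~,
\end{equation}
with $q\neq0$ and $0<F<1$. A scalar linear in time on a static metric was used in the same way for Horndeski theories in Ref.~\cite{BabichevCharmousis}. We write $n_{\mu}dx^{\mu}=\lap d\bar t$ and $w=n^{r}$, so that $\dot\theta=q/\lap$. If $l$ is the proper radial distance on a leaf, the normalization of $n^{\mu}$ gives
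\begin{equation}\label{rl}
r_{,l}^{2}=F+w^{2}=F\lap^{2}/\Xi~.
\end{equation}

In the spherical frame, $Z=\mathrm{diag}(Z_{r},Z_{\perp},Z_{\perp})$. The curl term in Eq.~(\ref{flat}) is then antisymmetric and vanishes when $(rZ_{\perp})_{,l}=r_{,l}Z_{r}$. The symmetric part gives $r^{2}Z_{\perp}^{2}=1-r_{,l}^{2}$ and $rZ_{r}Z_{\perp}=-r_{,ll}$. Since $r_{,l}\neq0$, the last relation follows from the other two, and flatness reduces to
\begin{equation}\label{flatsph}
r^{2}Z_{\perp}^{2}=1-r_{,l}^{2}~,\qquad Z_{r}=(rZ_{\perp})'~.
\end{equation}
The total source in Eq.~(\ref{einstein}) is diagonal in the frame of the leaves, with
\begin{equation}\label{source}
\mathcal{E}=\frac{\dot\theta^{2}}{2}+V_{0}~,\qquad
p_{r}=\frac{\dot\theta^{2}}{2}-V_{0}+2c\dot\theta C_{\perp}~,\qquad
p_{\perp}=\frac{\dot\theta^{2}}{2}-V_{0}+c\dot\theta\,(2C_{\perp}+rC_{\perp}')~.
\end{equation}
A static metric admits no energy flux in the static frame. This flux is proportional to $w(\mathcal{E}+p_{r})$, so
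\begin{equation}\label{dich}
w\,(\dot\theta+2cC_{\perp})=0~.
\end{equation}
The two factors give the two types of branches.

On an interval where $w\neq0$, we have $C_{\perp}=-\dot\theta/(2c)$. This is nonzero and $Z_{\perp}^{2}$ is real, so $k=0$. Since $p_{r}=-\mathcal{E}$, the Einstein equations make $\Xi/F$ constant, and we rescale $t$ so that $\Xi=F$. Equations (\ref{rl}) and (\ref{flatsph}) then give $4\lap^{2}(1-\lap^{2})=r^{2}/\ell^{2}$, where $\ell=|c/q|$. One root has $\dot\theta^{2}\simeq4c^{2}/r^{2}$ at small $r$ and has no regime of the type (\ref{count}). The other root is
\begin{equation}\label{lapse}
\lap^{2}=\frac12\left(1+\sqrt{1-r^{2}/\ell^{2}}\right)~,\qquad
\frac{\dot\theta^{2}}{2}=\frac{c^{2}}{r^{2}}\left(1-\sqrt{1-r^{2}/\ell^{2}}\right)~.
\end{equation}
The equation $[r(1-F)]'=r^{2}\mathcal{E}$ integrates to
\begin{equation}\label{F}
F=1-\frac{r_{s}}{r}-\frac{V_{0}r^{2}}{3}-c^{2}\left[1-\frac12\sqrt{1-\frac{r^{2}}{\ell^{2}}}-\frac{\ell}{2r}\arcsin\frac{r}{\ell}\right]~,
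\end{equation}
where $r_{s}$ is a constant. For $\Xi=F$, the angular Einstein equation requires $p_{\perp}=-\mathcal{E}-r\mathcal{E}'/2$. Substituting $C_{\perp}=-\dot\theta/(2c)$ in Eq.~(\ref{source}) gives exactly this value. The scalar equation follows as explained after Eq.~(\ref{three}). We have thus obtained the exact solution
\begin{equation}\label{BH}
ds^{2}=\lap^{2}d\bar t^{\,2}-\left(\frac{dr}{\lap}-w\,d\bar t\right)^{2}-r^{2}d\Omega^{2}~,\qquad
w=\pm\sqrt{\lap^{2}-F}~,\qquad \theta=q\,\bar t~.
\end{equation}

This solution is valid wherever $r<\ell$ and $\lap^{2}>F$. The metric, the scalar field and $Z$ are all regular at $F=0$, and the solution continues analytically through that surface. For $w<0$ it is a black hole with a regular future horizon, and $w>0$ gives its time reverse. For $r\ll\ell$,
\begin{equation}\label{Fexp}
F=1-\frac{r_{s}}{r}-\left(\frac{V_{0}}{3}+\frac{q^{2}}{6}\right)r^{2}+O\!\left(\frac{q^{4}r^{4}}{c^{2}}\right)~.
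\end{equation}
There is no term in $\sqrt{r_{s}r}$, as expected on the flow branches. As $q,V_{0}\to0$, the leaves become the Painlev\'e-Gullstrand slices of the Schwarzschild metric.

On an interval where $w=0$, we have $K=0$ and $\Xi=\lap^{2}$. Equation (\ref{flatsph}) gives $k=0$ and $C_{\perp}=\pm\sqrt{1-F}/r$. The Einstein equations become
\begin{equation}\label{ODE}
[r(1-F)]'=r^{2}\left(\frac{q^{2}}{2\lap^{2}}+V_{0}\right)~,\qquad
\frac{2F\lap'}{r}-\frac{1-F}{r^{2}}\,\lap=\frac{q^{2}}{2\lap}-V_{0}\lap\pm2cq\,\frac{\sqrt{1-F}}{r}~.
\end{equation}
The angular equation follows from these two, because the source (\ref{source}) satisfies $p_{r}'+(\mathcal{E}+p_{r})\lap'/\lap+2(p_{r}-p_{\perp})/r=0$ identically when $\dot\theta=q/\lap$. The system (\ref{ODE}) is regular for $0<F<1$ and $\lap>0$, so its solutions are exact twist solutions of the dynamical model. We integrate it in a limiting case in the next section.

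\section{PPN expansion of the nondynamical NYTG model}\label{sec:nd}

In the nondynamical model $T_{\theta}^{\mu\nu}$ is absent, and the Bianchi identity replaces Eq.~(\ref{eom2}) by $\TT=0$. The last of Eqs.~(\ref{three}) becomes $\sigma(K,C)=0$. Prescribing $\theta$ as a function of time only selects the coordinate $\bar t$. The term $\square\theta+V'$ played no role at leading order, so all the results of Secs.~\ref{sec:metric} and \ref{sec:branches} carry over, including $\gamma=1$.

Reference \cite{Rao} took $\theta=\theta(t)$ in the PPN coordinates and obtained $h_{ij,ij}-h_{ii,jj}=0$ for the second-order metric perturbation, which forces $\gamma=0$. This equation is $\mathcal{R}/2=\sigma(Z)$ without its right-hand side. The omitted term is of the same order as the retained one once the first-order rotation in Eq.~(\ref{tetrad}) is allowed. The choice $\tau=0$ at leading order is realized by the twist branches.

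An exact solution confirms this. Removing the terms in $q^{2}$ and $V_{0}$ from Eqs.~(\ref{ODE}), we find $F=1-r_{s}/r$ and
\begin{equation}
\left(\frac{\lap}{\sqrt F}\right)'=\pm cq\,\frac{\sqrt{r_{s}}\;r}{(r-r_{s})^{3/2}}~.
\end{equation}
Integrating, we obtain
\begin{equation}\label{NDexact}
ds^{2}=\left[\sqrt{1-\frac{r_{s}}{r}}\pm2cq\sqrt{\frac{r_{s}}{r}}\,(r-2r_{s})\right]^{2}dt^{2}-\frac{dr^{2}}{1-r_{s}/r}-r^{2}d\Omega^{2}~,\qquad \theta=qt~,
\end{equation}
with $C=\pm\sqrt{r_{s}/r^{3}}\;\mathrm{diag}(-\frac12,1,1)$ and $k=0$. It is valid where $r>r_{s}$ and the bracket is positive. The constraint $\sigma(K,C)=0$ holds because $K=0$. In the weak field, $g_{00}\simeq1-r_{s}/r\pm4cq\sqrt{r_{s}r}$, in agreement with Eqs.~(\ref{final}) and (\ref{sqrt}). The metric tends to the Schwarzschild metric as $cq\to0$. Hence $\theta=\theta(t)$ is an admissible background, and the conclusion $\gamma=0$ does not hold.

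The system (\ref{ODE}) depends smoothly on $q^{2}$ and $V_{0}$ at fixed $cq$. On any compact radial interval in its domain, Eq.~(\ref{NDexact}) is therefore also the limit of exact solutions of the dynamical model.

\section{Comparison with the Solar System experiments}\label{sec:obs}

The parameters (\ref{params}) satisfy all the PPN limits collected in Ref.~\cite{Will2014}, so only the potential $\phi$ remains to be tested. Its size depends on the branch, and the branch depends on the environment.

Consider a spherical overdensity $\delta\rho$ in a flat expanding universe. To reach distances at which the Hubble flow is comparable to $v$, we now count $H>0$ and $\dot\theta\neq0$ as $\Ord(1)$. The function $\Theta$ obeys the background equation $\Theta''+3H\Theta'+V'=0$, and $\tau$ includes the Hubble flow $Hr^{2}/2$. At the second velocity order, $\mathcal{E}=3H^{2}+\delta\rho$ and $\square\theta+V'=\dot\theta\,(\nabla^{2}\tau-3H)$. Integrating Eqs.~(\ref{three}) from a regular center gives
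\begin{equation}
x_{\tau}^{2}+x_{\phi}^{2}-x_{\chi}^{2}=H^{2}+\frac{r_{s}(r)}{r^{3}}~,\qquad x_{\phi}x_{\chi}=0~,\qquad \dot\theta\,(x_{\tau}-H)=-2c\,x_{\phi}x_{\tau}~,
\end{equation}
where $r_{s}(r)$ is now computed from $\delta\rho$. We assume that $r_{s}(r)>0$ for $r>0$, and that $r_{s}/r^{3}\to0$ and $x_{\tau}\to H$ at large $r$.

If $x_{\phi}$ vanished at some radius, we would have $x_{\tau}=H$ and $x_{\chi}^{2}<0$ there. Thus $x_{\phi}\neq0$, $x_{\chi}=0$, and $x_{\tau}$ never equals $H$ or zero. It follows that
\begin{equation}
x_{\phi}=-\frac{\dot\theta}{2c}\left(1-\frac{H}{x_{\tau}}\right)~,\qquad
x_{\tau}^{2}+\frac{\dot\theta^{2}}{4c^{2}}\left(1-\frac{H}{x_{\tau}}\right)^{2}=H^{2}+\frac{r_{s}}{r^{3}}~.
\end{equation}
The left-hand side of the second equation equals $H^{2}$ at $x_{\tau}=H$ and has positive slope there. Hence $x_{\tau}>H$ at large $r$, and by continuity everywhere. In this range the left-hand side increases without bound, so the solution exists and is unique.

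By Eq.~(\ref{lin}), the Newtonian potential is again shifted by $\M\phi$. The extra outward acceleration is
\begin{equation}\label{screen}
\delta a=-\M\phi'=\frac{\dot\theta^{2}}{2}\left(1-\frac{H}{x_{\tau}}\right)r~,\qquad 0<\delta a<\frac{\dot\theta^{2}r}{2}~.
\end{equation}
The upper bound is independent of $c$ and of the mass. If $V$ and the background matter density are nonnegative, the Friedmann equation gives $\delta a<3H^{2}r$, which is about $2\times10^{-24}~{\rm m\,s^{-2}}$ at one astronomical unit.

Far from the source, $\delta a$ is the fraction $\dot\theta^{2}/(2H^{2})$ of the Newtonian attraction. Near the source, where $r_{s}/r^{3}\gg H^{2}+\dot\theta^{2}/(4c^{2})$, we have $x_{\tau}\simeq\sqrt{r_{s}/r^{3}}$ and $x_{\phi}\simeq-\dot\theta/(2c)$. The expansion of the universe therefore selects the outflow branch. The limiting value of $x_{\phi}$ agrees with the exact solution (\ref{BH}). So does the acceleration: adding $q^{2}r/2$ to the cosmological acceleration $(V_{0}-q^{2})r/3$ reproduces the $r^{2}$ term of Eq.~(\ref{Fexp}).

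For aligned tetrads in the nondynamical model, the selection of the branch needs no symmetry. There $\sigma(K\pm C)=\mathcal{E}$ holds exactly. If $\mathcal{E}>0$ throughout a connected spacetime, the argument following Eq.~(\ref{cone}) shows that neither of $\tr(K\pm C)$ can change sign. Both are positive in the regular flat expanding universe, and among the four branches this is true only of the outflow branch.

If the Solar System is nevertheless on a twist branch, the effect is much larger. We treat a planet as a test body with semimajor axis $a$, eccentricity $e$ and mean motion $n_{p}$, so that $\sqrt{r_{s}a}=\sqrt2\,n_{p}a^{2}$. Averaging over the orbit with the eccentric anomaly $\eta$ gives
\begin{equation}
\langle\M\phi\rangle=\pm2\M\sqrt{r_{s}a}\int_{0}^{2\pi}\frac{d\eta}{2\pi}\,(1-e\cos\eta)^{3/2}
=\pm2\sqrt2\,\M n_{p}a^{2}\left(1+\frac{3e^{2}}{16}+\frac{9e^{4}}{1024}+\dots\right)~.
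\end{equation}
The Lagrange planetary equation for the perihelion then yields
\begin{equation}\label{prec}
\dot\varpi=-\frac{\sqrt{1-e^{2}}}{n_{p}a^{2}e}\,\frac{\partial\langle\M\phi\rangle}{\partial e}
=\mp\frac{3\sqrt2}{4}\,\M\left(1-\frac{13}{32}e^{2}+\dots\right)~.
\end{equation}
The rate is independent of $a$. It has the form of the DGP precession \cite{LueStarkman,Iorio}, with the crossover scale replaced by $r_{c}^{-1}=2\sqrt2\,|\M|$.

A dedicated fit of such a universal precession gave $|\dot\varpi|<0.02$ arcsec per century at $1\sigma$ \cite{Battat}. On the twist branches this implies $|\M|<2\times10^{-41}$~GeV. The later EPM2011 ephemeris gives an additional precession of $-0.00020\pm0.00037$ mas per year for Mars \cite{Pitjeva}. At $2\sigma$ this would correspond to $|\M|\lesssim10^{-43}$~GeV, more than an order of magnitude below the bound of Ref.~\cite{Wu}. The latter figure is only indicative. A common precession is partly degenerate with a rotation of the reference frame \cite{Battat}, and a firm limit would require refitting the ephemeris.

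\section{conclusion}\label{sec:concl}

We have extended the PPN analysis of the NYTG model from a constant scalar background to a rolling one, which is the case in which GWs are birefringent. The tetrad must then be perturbed at the first velocity order. The metric is given by Eq.~(\ref{final}), with the ten PPN parameters of GR and one additional potential. For aligned tetrads with the stated boundary conditions there are exactly four branches, and on each of them the tetrad constraints and the scalar equation are solvable to all orders. The exact solutions (\ref{BH}) and (\ref{NDexact}) realize the two types of branches, and the second corrects the earlier conclusion $\gamma=0$ for the nondynamical model. Around a spherical overdensity in an expanding universe, the extra force is bounded by Eq.~(\ref{screen}) and is far too small to be observed in the Solar System.

Our analysis requires a timelike scalar gradient, so it does not cover the turning points of an oscillating field. The series for nonspherical sources are formal, and the cosmological selection of the branch in the dynamical model has been shown only in spherical symmetry. The stability of the branches and the description of gravitational collapse are left for future work.

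\begin{thebibliography}{99}

\bibitem{JackiwPi} R.~Jackiw and S.-Y.~Pi, Phys. Rev. D \textbf{68}, 104012 (2003).

\bibitem{Dyda} S.~Dyda, E.~E.~Flanagan, and M.~Kamionkowski, Phys. Rev. D \textbf{86}, 124031 (2012).

\bibitem{LRZ} M.~Li, H.~Rao, and D.~Zhao, JCAP \textbf{11}, 023 (2020), arXiv:2007.08038.

\bibitem{LRT} M.~Li, H.~Rao, and Y.~Tong, Phys. Rev. D \textbf{104}, 084077 (2021), arXiv:2104.05917.

\bibitem{NiehYan} H.~T.~Nieh and M.~L.~Yan, J. Math. Phys. \textbf{23}, 373 (1982).

\bibitem{Wu} Q.~Wu, T.~Zhu, R.~Niu, W.~Zhao, and A.~Wang, Phys. Rev. D \textbf{105}, 024035 (2022), arXiv:2110.13870.

\bibitem{LiRao} M.~Li and H.~Rao, Phys. Lett. B \textbf{841}, 137929 (2023), arXiv:2301.02847.

\bibitem{KangLi} Y.~Kang and M.~Li, arXiv:2612.33223.

\bibitem{KangLiYi} Y.~Kang, M.~Li, and C.~Yi, arXiv:2602.00506.

\bibitem{Rao} H.~Rao, Phys. Rev. D \textbf{104}, 124084 (2021), arXiv:2107.08597.

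\bibitem{Will1993} C.~M.~Will, \emph{Theory and Experiment in Gravitational Physics} (Cambridge University Press, Cambridge, 1993).

\bibitem{Will2014} C.~M.~Will, Living Rev. Relativ. \textbf{17}, 4 (2014).

\bibitem{AlexanderYunes} S.~Alexander and N.~Yunes, Phys. Rev. D \textbf{75}, 124022 (2007).

\bibitem{Qiao} J.~Qiao, T.~Zhu, G.~Li, and W.~Zhao, arXiv:2110.09033.

\bibitem{Vainshtein} A.~I.~Vainshtein, Phys. Lett. B \textbf{39}, 393 (1972).

\bibitem{Gruzinov} A.~Gruzinov, New Astron. \textbf{10}, 311 (2005).

\bibitem{LueStarkman} A.~Lue and G.~Starkman, Phys. Rev. D \textbf{67}, 064002 (2003).

\bibitem{NicolisRattazzi} A.~Nicolis and R.~Rattazzi, JHEP \textbf{06}, 059 (2004).

\bibitem{PPNV} A.~Avilez-Lopez, A.~Padilla, P.~M.~Saffin, and C.~Skordis, JCAP \textbf{06}, 044 (2015).

\bibitem{Ashtekar} A.~Ashtekar, Phys. Rev. Lett. \textbf{57}, 2244 (1986).

\bibitem{Chen} P.~Chen, K.~Izumi, J.~M.~Nester, and Y.~C.~Ong, Phys. Rev. D \textbf{91}, 064003 (2015).

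\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, and J.~Spruck, Acta Math. \textbf{155}, 261 (1985).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Chap.~6.

\bibitem{BabichevCharmousis} E.~Babichev and C.~Charmousis, JHEP \textbf{08}, 106 (2014).

\bibitem{Iorio} L.~Iorio, Class. Quantum Grav. \textbf{22}, 5271 (2005).

\bibitem{Battat} J.~B.~R.~Battat, C.~W.~Stubbs, and J.~F.~Chandler, Phys. Rev. D \textbf{78}, 022003 (2008), arXiv:0805.4466.

\bibitem{Pitjeva} E.~V.~Pitjeva and N.~P.~Pitjev, Mon. Not. R. Astron. Soc. \textbf{432}, 3431 (2013), arXiv:1306.3043.

\end{thebibliography}

\end{document}
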